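\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\numberwithin{equation}{section}
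\begin{document}

\title{Rational points on moduli spaces of sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectures of Campana and Corvaja--Zannier for moduli spaces of
stable sheaves on Enriques surfaces with primitive Mukai vector of square at
least $3$, and for all multiples of such vectors of even rank.
After a finite extension of the ground field, these spaces have dense rational
points and the weak Hilbert property, and the universal covers of their smooth
models have the Hilbert property.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an Enriques surface over a number field.
The moduli spaces of sheaves on $X$ give varieties with torsion canonical class
in every dimension.
Their non-emptiness and irreducibility were studied in \cite{Y1}, \cite{N1},
\cite{Y2}, and their birational geometry in \cite{Be}, \cite{NY}.
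Their universal covers include Calabi--Yau manifolds of every even dimension
\cite{OS} and, for a general $X$, of every odd dimension $\geq 3$ \cite{Sa}.
In this paper, we shall study their rational points.

Campana \cite{Ca} conjectured that the rational points of a variety of Kodaira
dimension $0$ become Zariski dense after a finite extension of the ground field.
Corvaja and Zannier \cite{CZ} proposed that such a variety should moreover
satisfy Hilbert's irreducibility theorem for ramified covers.
This is the weak Hilbert property (Definition \ref{defn:HP}).
For $X$ itself, density is due to Bogomolov and Tschinkel \cite{BT}, and the
weak Hilbert property to Gvirtz-Chen and Mezzedimi \cite{GM}.
For abelian varieties, the weak Hilbert property is due to Corvaja, Demeio,
Javanpeykar, Lombardo and Zannier \cite{CDJLZ}.
For density on hyperk\"{a}hler varieties, see \cite{HT} and \cite{Go}.

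Let $M_H(v,L)$ be the moduli space of $H$-semi-stable sheaves on $X_{\Qbar}$
with Mukai vector $v$ and determinant $L$.
We consider the following condition on $v$.
\begin{enumerate}
\item[$(*)$]
$\langle v^2\rangle>0$, and $v$ is not of the form $mv_0$ with $m\geq 2$ and
$v_0$ of odd rank.
If $\langle v^2\rangle=2$, then $X_{\Qbar}$ contains no $(-2)$-curve.
\end{enumerate}
Every primitive $v$ with $\langle v^2\rangle\geq 3$ satisfies $(*)$, on every
Enriques surface.

\begin{thm}\label{thm:main}
Let $v$ be a positive Mukai vector satisfying $(*)$, and $H$ a general
polarization with respect to $v$.
Let $M$ be a smooth projective model of $M_H(v,L)$.
Then the following hold over a suitable number field.
\begin{enumerate}
\item[(1)]
$M$ has the weak Hilbert property.
In particular, its rational points are Zariski dense.
\item[(2)]
The universal \'{e}tale cover of $M$, which has degree $2$, has the Hilbert
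property.
\end{enumerate}
\end{thm}

By the wall-crossing theorem of Nuer and Yoshioka \cite{NY}, it is enough to
treat ranks $0$ and $1$.
So the main part of the paper is the proof of the following result.

\begin{thm}[Propositions \ref{prop:Pic} and \ref{prop:Hilb}]\label{thm:two}
The conclusions of Theorem \ref{thm:main} hold for the smooth projective
models of the following varieties.
\begin{enumerate}
\item[(1)]
The relative Picard variety, of any degree, of a complete linear system on $X$
whose general member is a smooth connected curve of genus $\geq 2$.
\item[(2)]
The Hilbert scheme $\Hilb^n_X$, for any $n\geq 1$.
\end{enumerate}
\end{thm}

In case (2), density follows at once from \cite{BT}.
The weak Hilbert property does not follow in the same way from \cite{GM},
since all the points obtained from $X^n$ lift to the ramified cover
$X^n\to\Sym^nX$.

Both cases are deduced from one criterion (Theorem \ref{thm:fibration}).
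It says that an abelian fibration has the Hilbert property as soon as it
receives a map from a variety with the Hilbert property which is surjective on
the fundamental groups of the fibers.
The map need not be dominant.
We first apply it to a power of the covering K3 surface, and get (1).
We then apply it to a projective bundle over the threefold given by (1) in
genus $2$, and get (2).
The idea of spreading rational points along an abelian fibration by a
non-degenerate section is due to Hassett and Tschinkel \cite{HT}.
The division of covers according to their behavior on the fibers goes back to
Corvaja and Zannier \cite{CZ} and Demeio \cite{De}, who used several elliptic
fibrations, and a related fibration theorem is proved by Luger \cite{Lu}.
Our criterion uses a single fibration and needs no information on its singular
fibers.
This is what allows us to treat nodal Enriques surfaces and non-primitive
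linear systems.
The Mukai vectors which we cannot treat are discussed in Remark
\ref{rem:open}.

\vspace{1pc}

{\it Notation.}

$k$ denotes a number field, and a variety is geometrically integral.
We fix $\Qbar\subset\mathbb{C}$.
Irreducibility, birationality and \'{e}tale covers of varieties over $\Qbar$
can be studied over $\mathbb{C}$.
$\pi_1$ is the \'{e}tale fundamental group.
The K3 cover of $X$ is written $\varpi:\widetilde{X}\to X$.

We write Mukai vectors $v(E)=\ch(E)\sqrt{\td_X}$ as $v=(r,\xi,\frac{s}{2})$,
where $\xi\in\Num(X)\cong U\oplus E_8(-1)$ and $r\equiv s \bmod 2$.
Then $\langle v^2\rangle=(\xi^2)-rs$.
We call $v$ positive if $r>0$, or if $r=0$, $\xi$ is effective and $s\neq 0$.
A polarization is general with respect to $v$ if it lies on no wall for $v$.

\subsection{The Hilbert property}

A cover of a normal variety $V$ over $k$ is a finite surjective morphism
$Y\to V$ with $Y$ normal and integral.
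It is ramified if it is not \'{e}tale.
If $Y(k)\neq\emptyset$, then $Y$ is geometrically integral.
So only geometrically integral covers matter in the following definition.

\begin{defn}\label{defn:HP}
\begin{enumerate}
\item[(1)]
A subset of $V(k)$ is thin if it is contained in
\begin{equation}\label{eq:thin}
Z(k)\cup\bigcup_{i=1}^t f_i(Y_i(k)),
\end{equation}
where $Z\subsetneq V$ is closed and $f_i:Y_i\to V$ are covers of degree
$\geq 2$.
$V$ has the Hilbert property if $V(k)$ is not thin.
\item[(2)]
A smooth projective $V$ has the weak Hilbert property if $V(k)$ is not
contained in any set \eqref{eq:thin} in which all $f_i$ are ramified.
\item[(3)]
A variety over $\Qbar$ has one of these properties potentially if it has a
model over a number field with that property.
\end{enumerate}
\end{defn}

The Hilbert property is a birational invariant, holds for $\PP^n$, and is
preserved by finite extensions of $k$ \cite[Ch.~3]{Se2}.
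We shall also use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(1)] \cite{BFP}
A product of varieties with the Hilbert property has the Hilbert property.
\item[(2)] \cite{CZ}
A smooth projective variety $V$ with the Hilbert property satisfies
$\pi_1(V_{\Qbar})=1$.
\item[(3)] \cite[Thm.~1.3]{CDJLZ}
Let $A$ be an abelian variety over $k$, $\Omega\subset A(k)$ a Zariski dense
subgroup, and $f_i:Y_i\to A$ finitely many ramified covers.
Then $\Omega\setminus\bigcup_i f_i(Y_i(k))$ is Zariski dense in $A$.
\item[(4)] \cite{GM}
An Enriques surface over $\Qbar$ potentially has the weak Hilbert property.
\end{enumerate}
\end{thm}

\begin{defn}
A variety $V$ over $\Qbar$ satisfies (H) if a smooth projective model of $V$
has a connected \'{e}tale double cover which potentially has the Hilbert
property.
\end{defn}

This does not depend on the model, because $\pi_1$ is a birational invariant
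of smooth projective varieties.

\begin{lem}\label{lem:H}
Let $V$ be a smooth projective variety satisfying {\rm (H)}, and
$\widehat{V}\to V$ the double cover in the definition.
\begin{enumerate}
\item[(1)]
$\widehat{V}$ is the universal \'{e}tale cover of $V$.
In particular, it is the only connected \'{e}tale double cover.
\item[(2)]
$V$ potentially has the weak Hilbert property.
\item[(3)]
$V\times\PP^m$ satisfies {\rm (H)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) and (3) follow from Theorem \ref{thm:known} (2) and (1).
For (2), take $k$ such that $\widehat{V}\to V$ is defined over $k$ and
$\widehat{V}$ has the Hilbert property.
Let $Y_i\to V$ be finitely many ramified covers.
The scheme $Y_i\times_V\widehat{V}$ is normal.
None of its components has degree $1$ over $\widehat{V}$.
Indeed, otherwise $\widehat{V}\to V$ factors through $Y_i$, and then $Y_i$ is
$V$ or $\widehat{V}$.
Hence the points of $\widehat{V}(k)$ which lift to no $Y_i\times_V\widehat{V}$
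are Zariski dense.
Their images in $V(k)$ lift to no $Y_i$.
\end{proof}

\begin{lem}\label{lem:K3}
$\widetilde{X}^m$ potentially has the Hilbert property for every $m\geq 1$.
In particular, $X$ satisfies {\rm (H)}.
\end{lem}

\begin{proof}
Take $k$ such that $X$ has the weak Hilbert property over $k$.
By the Chevalley--Weil theorem, $X(k)$ is covered by the images of
$\widetilde{X}_j(k)$ for finitely many quadratic twists $\widetilde{X}_j$ of
$\widetilde{X}$.
A K3 surface is simply connected.
So a geometrically integral cover of $\widetilde{X}_j$ of degree $\geq 2$ is
ramified, and is a ramified cover of $X$.
Hence the sets $\widetilde{X}_j(k)$ are not all thin.
This proves the case $m=1$, and Theorem \ref{thm:known} (1) gives the rest.
\end{proof}

\subsection{Linear systems on Enriques surfaces}

A half-fiber is an effective divisor $F$ such that $|2F|$ is an elliptic
pencil.
The following facts hold over an algebraically closed field of characteristic
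$0$; see \cite[Ch.~III, \S\S1, 4 and Ch.~IV, \S4]{CD}.

\begin{prop}\label{prop:CD}
\begin{enumerate}
\item[(1)]
Let $L$ be nef with $(L^2)>0$. Then $\dim|L|=(L^2)/2$.
A general member of $|L|$ is smooth and connected, unless $(L^2)=2$ and $L$ is
numerically equivalent to $2F+R$, where $F$ is a half-fiber and $R$ is a
$(-2)$-curve with $(F,R)=1$.
\item[(2)]
There are half-fibers $F_1,F_2$ with $(F_1,F_2)=1$.
\end{enumerate}
\end{prop}

\begin{rem}\label{rem:genus2}
$F_1+F_2$ is not an exception in (1).
Indeed, if $F_1+F_2\equiv 2F+R$, then $(F_1+F_2,F)=1$, so we may assume
$F\equiv F_1$.
Then $(F_2,R)=(F+R,R)=-1$, which is impossible since $F_2$ is nef.
Thus $|F_1+F_2|$ is a pencil whose general member is a smooth curve of genus
$2$.
\end{rem}

\section{The Hilbert property of abelian fibrations}

In this section, all varieties are defined over $k$.
We begin with a specialization lemma.
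It is a variant of results of N\'{e}ron and Serre \cite[\S\S10.6, 11.1]{Se1}
(cf.\ \cite{HT}), and we give a proof because our base is an arbitrary variety.

\begin{lem}\label{lem:special}
Let $W$ be a smooth variety, $A\to W$ an abelian scheme, and $a\in A(W)$.
Assume that $\ZZ a$ is Zariski dense in the generic fiber.
Then
$$
\{w\in W(k)\mid \ZZ a(w)\text{ is not Zariski dense in }A_w\}
$$
is thin.
\end{lem}

\begin{proof}
We set $K:=k(W)$ and $G:=\pi_1(W)$, and fix a prime $\ell$.
The $\ell$-power division points of $a$ define an extension of continuous
$G$-modules
\begin{equation}\label{eq:Kummer}
0\to V_\ell A\to V\to\QQ_\ell\to 0,
\end{equation}
whose class in $H^1(K,V_\ell A)$ is the Kummer class of $a$.
The image $\mathcal{G}$ of $G$ in $GL(V)$ is a compact $\ell$-adic Lie group.
Its Frattini subgroup is open \cite[\S10.6]{Se1}, so it has only finitely many
maximal open subgroups.
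They define finitely many connected \'{e}tale covers of $W$ of degree $\geq 2$.
If $w\in W(k)$ lifts to none of them, then a decomposition group
$G_w\subset G$ maps onto $\mathcal{G}$.
We shall show that $\ZZ a(w)$ is dense for such a point $w$.

Assume that it is not dense.
Let $A'\neq 0$ be the quotient of $A_w$ by the Zariski closure of $\ZZ a(w)$,
and set $V_0:=\ker(V_\ell A\to V_\ell A')$.
Then $V_0\neq V_\ell A$, the subspace $V_0$ is $G_w$-stable, and
\eqref{eq:Kummer} splits modulo $V_0$ as a sequence of $G_w$-modules.
Since $G_w$ and $G$ have the same image in $GL(V)$, the same holds for $G$.

By Faltings' theorem over the finitely generated field $K$
\cite[Ch.~VI]{FW}, $V_\ell A$ is a semi-simple $G$-module and
$\End_G(V_\ell A)=\End_K(A)\otimes\QQ_\ell$.
Hence there is a non-zero $\varepsilon\in\End_K(A)\otimes\QQ_\ell$ with kernel
$V_0$, and $\varepsilon$ kills the Kummer class of $a$.
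Since $A(K)$ is finitely generated, $A(K)\otimes\QQ_\ell\to H^1(K,V_\ell A)$
is injective.
Thus $\varepsilon(a)=0$ in $A(K)\otimes\QQ_\ell$.
On the other hand, the map $\End_K(A)\to A(K)$, $\phi\mapsto\phi(a)$, is
injective by the density of $\ZZ a$.
It remains injective after tensoring with $\QQ_\ell$, which is a
contradiction.
\end{proof}

\begin{thm}\label{thm:fibration}
Let $W\overset{\theta}{\to}P\overset{\pi}{\to}B$ be morphisms of smooth
varieties, and $\eta$ a geometric generic point of $B$.
Assume that
\begin{enumerate}
\item[(i)]
$\pi$ is smooth and projective, and $P_\eta$ is isomorphic to an abelian
variety,
\item[(ii)]
$W_\eta$ is non-empty and irreducible,
\item[(iii)]
$\pi_1(W_\eta)\to\pi_1(P_\eta)$ is surjective.
\end{enumerate}
If $W$ has the Hilbert property, then so does $P$.
\end{thm}

\begin{proof}
We are free to replace $B$ by a dense open subset, and $P,W$ by its inverse
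images.
The generic fiber of $\pi$ is a torsor under its Albanese variety, and the
class of this torsor has finite order $N$.
So we may assume that $P$ is a torsor under an abelian scheme $A\to B$, and
that there is a $B$-morphism $\nu:P\to A$ with $\nu(x+y)=\nu(x)+Ny$ for
$x\in P$, $y\in A$.
We regard $a:=\nu\circ\theta$ as a section of $A\times_BW\to W$.

We first show that $\ZZ a$ is dense in the generic fiber.
Otherwise $ma$ lies in a proper abelian subvariety for some $m>0$.
Abelian subvarieties do not change under an extension of algebraically closed
fields, so this subvariety comes from an abelian subvariety
$A_0\subsetneq A_\eta$.
By (ii), the composition
$$
W_\eta\overset{\theta}{\longrightarrow}P_\eta
\overset{m\nu}{\longrightarrow}A_\eta/A_0
$$
is then constant.
But $\pi_1(P_\eta)$ maps onto a subgroup of finite index of the infinite group
$\pi_1(A_\eta/A_0)$.
This contradicts (iii).

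Let $Z\subsetneq P$ be a closed subset, and let $f_i:Y_i\to P$ be finitely
many geometrically integral covers of degree $\geq 2$.
We must find a point of $P(k)$ outside \eqref{eq:thin}.
Let $Y_i\to B_i\to B$ be the Stein factorization.
After shrinking $B$, we may assume that $Z$ contains no fiber of $\pi$, that
$B_i\to B$ is \'{e}tale, and that $Y_i\to B_i$ is flat with geometrically
integral and normal fibers.
We may also assume that the locus where $f_i$ is not \'{e}tale is empty or
surjects onto $B$.
Then each $f_i$ is of one of the following types.
\begin{enumerate}
\item[A.]
$\deg(B_i/B)\geq 2$.
\item[B.]
$B_i=B$ and $f_i$ is \'{e}tale.
\item[C.]
$B_i=B$ and $Y_{i,b}\to P_b$ is a ramified cover for every $b\in B$.
\end{enumerate}

For type A, the \'{e}tale cover $W\times_BB_i\to W$ is connected by (ii).
For type B, $W_\eta\times_{P_\eta}Y_{i,\eta}$ is connected by (iii), so the
\'{e}tale cover $W\times_PY_i\to W$ is connected.
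These covers of $W$ have degree $\geq 2$.
By the Hilbert property of $W$ and Lemma \ref{lem:special}, there is a point
$w\in W(k)$ which lifts to none of them and for which $\ZZ a(w)$ is dense in
$A_b$, where $b:=\pi(\theta(w))$.
We identify $P_b$ with $A_b$ by taking $\theta(w)$ as the origin.
Let $n$ be the product of the degrees of all $f_i$, and set
$$
\Omega:=n\ZZ a(w)\subset A_b(k).
$$
This is a Zariski dense subgroup.

If $f_i$ is of type A, then $b$ does not lift to $B_i(k)$.
So no point of $\Omega$ lifts to $Y_i(k)$.

Assume that $f_i$ is of type B.
Over $\Qbar$, the cover $Y_{i,b}\to A_b$ corresponds to a subgroup of the
abelian group $\pi_1(A_{b,\Qbar})$ whose index divides $n$.
Hence its pull-back by $[n]:A_b\to A_b$ splits completely over $\Qbar$.
Such an \'{e}tale cover comes from $\Spec k$, so all its fibers over
$k$-points are isomorphic.
Thus $f_i^{-1}(ny)\cong f_i^{-1}(0)$ for every $y\in A_b(k)$.
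By the choice of $w$, $f_i^{-1}(0)$ has no $k$-point.
So no point of $\Omega$ lifts to $Y_i(k)$.

Finally, by Theorem \ref{thm:known} (3), the points of $\Omega$ which lift to
no cover of type C are dense in $A_b$.
One of them lies outside $Z$, and it is the required point.
\end{proof}

\begin{rem}\label{rem:geometric}
The assumptions (i)--(iii) are geometric.
So for varieties and morphisms over $\Qbar$ satisfying them, if $W$
potentially has the Hilbert property, then so does $P$.
From now on we work over $\Qbar$ and use the theorem in this form.
\end{rem}

\section{Relative Picard varieties}

Let $L$ be a line bundle on $X$ such that a general member of $|L|$ is a
smooth connected curve of genus $g\geq 2$.
Then $L$ is nef, $(L^2)=2g-2$ and $\dim|L|=g-1$.
Let $B\subset|L|$ be the open set of smooth members and $\cC\to B$ the
universal curve.
For $d\in\ZZ$, we set
$$
P^d(L):=\Pic^d(\cC/B).
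$$
For $C\in B$, the curve $\widetilde{C}:=\varpi^{-1}(C)$ is nef and big, hence
connected.
Equivalently, $K_{X|C}$ is a non-trivial line bundle of order $2$.

\begin{lem}\label{lem:double}
There is a projective variety $\overline{P}$ containing $P^d(L)$ as a dense
open subset, and an \'{e}tale double cover of $\overline{P}$ whose restriction
to every geometric fiber of $P^d(L)\to B$ is connected.
\end{lem}

\begin{proof}
Fix any polarization.
Let $\overline{P}$ be the closure of $P^d(L)$ in the moduli space of
semi-stable sheaves with Mukai vector $(0,L,d+1-g)$.
We set $u:=[K_X]-[\cO_X]\in K(X)$.
Since $K_X^{\otimes2}\cong\cO_X$, we have $u^2=-2u$.
The class $u^2$ is that of a $0$-cycle of degree $(K_X^2)=0$, and
$CH_0(X)=\ZZ$ by \cite{BKL}.
Hence $2u=0$.

Since $u$ is numerically trivial, it defines a determinant line bundle
$\lambda(u)$ on the whole moduli space, and $\lambda$ is additive
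\cite[Thm.~8.1.5]{HL}.
Thus $\lambda(u)^{\otimes2}$ is trivial, and $\lambda(u)$ defines an
\'{e}tale double cover of $\overline{P}$.

Let $C$ be a geometric fiber of $\cC\to B$, and $\mathcal{P}$ a Poincar\'{e}
bundle on $C\times\Pic^d(C)$.
We write $K_{X|C}=\cO_C(\sum_jn_jx_j)$, so that $\sum_jn_j=0$. Then
$$
\lambda(u)_{|\Pic^d(C)}\cong
\bigotimes_j\bigl(\mathcal{P}_{|\{x_j\}\times\Pic^d(C)}\bigr)^{\otimes n_j}.
$$
The pull-back of this line bundle by an Abel--Jacobi map $C\to\Pic^d(C)$ is
$K_{X|C}$, which is non-trivial.
So the cover is connected over $\Pic^d(C)$.
\end{proof}

\begin{prop}\label{prop:Pic}
$P^d(L)$ satisfies {\rm (H)}.
\end{prop}

\begin{proof}
Let $\widehat{P}\to P^d(L)$ be the restriction of the cover in Lemma
\ref{lem:double}.
It is connected, and it extends to an \'{e}tale cover of a resolution of
$\overline{P}$.
So it is enough to show that $\widehat{P}$ potentially has the Hilbert
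property.
The morphism $\widehat{P}\to B$ is smooth and projective.
Its geometric fibers are connected \'{e}tale covers of Jacobians, hence abelian
varieties.

We set $\widetilde{\cC}:=\cC\times_X\widetilde{X}$ and
$$
W:=\widetilde{\cC}\times_B\cdots\times_B\widetilde{\cC}
\qquad(g-1\text{ factors}).
$$
Then $W$ is a smooth variety of dimension $2g-2$, and the geometric fibers
$\widetilde{C}^{g-1}$ of $W\to B$ are irreducible.
For $C\in B$, the image of $H^0(X,L)\to H^0(C,L_{|C})$ has dimension $g-1$.
So $C$ is the only member of $|L|$ through $g-1$ general points of $C$.
Hence the natural map $W\to\widetilde{X}^{g-1}$ is generically injective, and
therefore birational.
By Lemma \ref{lem:K3}, $W$ potentially has the Hilbert property.

We define a $B$-morphism $\theta_0:W\to P^d(L)$ by
$$
\theta_0(C,x_1,\dots,x_{g-1}):=\cO_C(\varpi(x_1)+(d-1)o).
$$
Here $o:=\varpi(x_2)$ if $g\geq 3$, and $o$ is a fixed base point of the
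pencil $|L|$ if $g=2$.
The induced rational map $\widetilde{X}^{g-1}\dashrightarrow\overline{P}$ is
defined outside a closed subset of codimension $\geq 2$.
So its domain is simply connected, and $\theta_0$ lifts to a morphism
$\theta:W\to\widehat{P}$.

Let $C:=\cC_\eta$ be the geometric generic curve.
The Abel--Jacobi map identifies $\pi_1(\Pic^d(C))$ with the abelianization of
$\pi_1(C)$.
By moving $x_1$ alone, we see that the image of $\pi_1(W_\eta)$ in this group
contains the image of $\pi_1(\widetilde{C})$, which has index $2$.
It is contained in $\pi_1(\widehat{P}_\eta)$, which also has index $2$.
Hence $\pi_1(W_\eta)\to\pi_1(\widehat{P}_\eta)$ is surjective, and Theorem
\ref{thm:fibration} applies.
\end{proof}

\section{Hilbert schemes of points}

We take half-fibers $F_1,F_2$ with $(F_1,F_2)=1$.
Let $p:X\to\PP^1$ be the elliptic fibration defined by $|2F_1|$, with fibers
$E_b:=p^{-1}(b)$.
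We set $L:=\cO_X(F_1+F_2)$.
By Remark \ref{rem:genus2}, $|L|$ is a pencil of curves of genus $2$ without
fixed components.
Let $\psi:X\dashrightarrow|L|\cong\PP^1$ be the associated map.
A general $E_b$ contains no base point of $|L|$, and $(L,E_b)=2$.
So $\psi_{|E_b}:E_b\to|L|$ is a double cover.

\begin{lem}\label{lem:product}
Let $b_1,\dots,b_n$ be algebraically independent over $\Qbar$.
Over an algebraic closure of $\Qbar(b_1,\dots,b_n)$, we set $E_i:=E_{b_i}$ and
$$
T:=E_1\times_{|L|}E_2\times_{|L|}\cdots\times_{|L|}E_n.
$$
Then $T$ is a smooth connected curve, and
$\pi_1(T)\to\pi_1(E_1\times\cdots\times E_n)$ is surjective.
\end{lem}

\begin{proof}
Let $C$ be any member of $|L|$ defined over $\Qbar$.
We have $(C,F_1)=1$, and $F_1$ is nef and positive on every curve not
contained in a fiber of $p$.
So the horizontal part of $C$ is reduced.
In characteristic $0$, this implies that $C$ meets the geometric generic fiber
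$E_i$ transversally.
Thus no branch point of $E_i\to|L|$ is defined over $\Qbar$.
A common branch point of $E_i$ and $E_j$ $(i\neq j)$ would be algebraic over
both $\Qbar(b_i)$ and $\Qbar(b_j)$, hence defined over $\Qbar$.
Therefore the $n$ branch loci are pairwise disjoint.

Let $E_i'\to E_i$ be connected \'{e}tale covers.
The covers $E_i'\to|L|$, and their Galois closures, have the same branch loci
as before.
The intersection of the $i$-th Galois closure with the compositum of the
others is unramified over $\PP^1$, hence trivial.
So the Galois closures are linearly disjoint, and
$$
T':=E_1'\times_{|L|}\cdots\times_{|L|}E_n'
$$
is irreducible.
It is smooth, because at most one factor is ramified over each point of $|L|$.
For $E_i'=E_i$, this is the first claim.
In general, $T'$ is the pull-back of $\prod_iE_i'\to\prod_iE_i$ to $T$.
These product covers are cofinal among the connected \'{e}tale covers of
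$\prod_iE_i$.
Hence the second claim follows.
\end{proof}

\begin{prop}\label{prop:Hilb}
$\Hilb^n_X$ satisfies {\rm (H)} for every $n\geq1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:K3}, we may assume $n\geq2$.
We use the birational model $\Sym^nX$.
The line bundle $K_X^{\boxtimes n}$ and the trivialization of its square are
$\mathfrak{S}_n$-equivariant, and stabilizers act trivially on the fibers.
So they descend to $\Sym^nX$ and define an \'{e}tale double cover
$$
\kappa:\widehat{\Sigma}\to\Sym^nX.
$$
It is connected, since $K_X^{\boxtimes n}$ is non-trivial.

Let $S\subset\Sym^n\PP^1$ be the open set of reduced divisors $\sum_ib_i$ such
that $p$ is smooth over every $b_i$.
Let $Q\subset\Sym^nX$ be its inverse image, and set
$\widehat{Q}:=\kappa^{-1}(Q)$.
Then $Q\to S$ is smooth and projective with geometric fibers $\prod_iE_{b_i}$.
By adjunction, $K_X$ is trivial on a smooth fiber of $p$.
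So $\kappa$ splits over $\prod_iE_{b_i}$, and the Stein factorization gives
$$
\widehat{Q}=Q\times_S\widehat{S}
$$
for a connected \'{e}tale double cover $\widehat{S}\to S$.

Let $\cC\to B$ be the family of smooth members of $|L|$.
The Abel--Jacobi map $\Sym^n(\cC/B)\to P^n(L)$ is birational for $n=2$.
For $n\geq3$, it is the projectivization of a vector bundle of rank $n-1$,
since a base point of $|L|$ gives a section of $\cC\to B$.
By Proposition \ref{prop:Pic} and Lemma \ref{lem:H} (3), $\Sym^n(\cC/B)$
satisfies (H).

Let $W$ be the inverse image of $Q$ under $\Sym^n(\cC/B)\to\Sym^nX$.
A point of $W$ over $\sum_ib_i\in S$ is a curve $C\in B$ together with points
$x_i\in C\cap E_{b_i}$.
So the geometric generic fiber $W_\eta$ of $W\to S$ is the dense open subset
of $T$ lying over $B$.
By Lemma \ref{lem:product}, $W_\eta$ is irreducible and
$\pi_1(W_\eta)\to\pi_1(Q_\eta)$ is surjective.

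In particular, $\widehat{W}:=W\times_S\widehat{S}$ is connected.
It is the pull-back of $\kappa$.
So it extends to an \'{e}tale double cover of any smooth projective model of
$W$ on which the map to $\Sym^nX$ is regular.
By the uniqueness in Lemma \ref{lem:H} (1), $\widehat{W}$ potentially has the
Hilbert property.
The morphisms $\widehat{W}\to\widehat{Q}\to\widehat{S}$ have the same
geometric generic fibers as $W\to Q\to S$.
By Theorem \ref{thm:fibration}, $\widehat{Q}$ potentially has the Hilbert
property.
Since $\widehat{Q}$ is birational to the pull-back of $\kappa$ to
$\Hilb^n_X$, the proposition follows.
\end{proof}

Propositions \ref{prop:Pic} and \ref{prop:Hilb} and Lemma \ref{lem:H} prove
Theorem \ref{thm:two}.

\section{Moduli spaces of arbitrary rank}

\subsection{Reduction to rank at most one}

Let $\Gamma$ be the group of isometries of the Mukai lattice generated by
$-1$ and
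\begin{align}
(r,\xi,\tfrac{s}{2})&\mapsto
\bigl(r,\ \xi+rD,\ \tfrac{s+2(\xi,D)+r(D^2)}{2}\bigr),&&D\in\Num(X),
\label{eq:twist}\\
(r,\xi,\tfrac{s}{2})&\mapsto(-s,\xi,-\tfrac{r}{2}),\label{eq:refl}\\
(r,\xi,\tfrac{s}{2})&\mapsto(r,\xi+(\xi,R)R,\tfrac{s}{2}),&&
R\text{ a $(-2)$-curve}.\label{eq:nodal}
\end{align}
These preserve divisibility and the parity of the rank, hence the condition
$(*)$.
They are induced by the shift, by tensoring with line bundles, and by the
reflection functors associated to $\cO_X$ and $\cO_R(-1)$.
These autoequivalences preserve the distinguished component of the space of
Bridgeland stability conditions, and Gieseker moduli spaces are moduli spaces
for stability conditions in this component (\cite{N2}, \cite{NY}).
By \cite[Thm.~1.1]{NY}, for a Mukai vector of positive square, the moduli
spaces for two generic stability conditions in this component are birational.
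Thus we have the following result.

\begin{thm}[Nuer--Yoshioka]\label{thm:NY}
Let $v,w$ be positive Mukai vectors satisfying $(*)$ in the same
$\Gamma$-orbit.
Let $H$ and $H'$ be general with respect to $v$ and $w$ respectively.
Then $M_H(v,L)$ is birational to $M_{H'}(w,L')$ for one of the two possible
determinants $L'$.
\end{thm}

The next lemma uses the method of rank reduction of \cite{Y1}.

\begin{lem}\label{lem:orbit}
Assume that $v$ satisfies $(*)$.
Then $\Gamma v$ contains $(1,0,\frac12-n)$ with $n\geq1$, or $(0,\xi,\chi)$
with $\xi$ nef, $(\xi^2)>0$ and $\chi\neq0$.
\end{lem}

\begin{proof}
Assume that $\Gamma v$ contains a vector $(0,\xi,\chi)$.
Then $(\xi^2)=\langle v^2\rangle>0$.
By using $-1$ and \eqref{eq:nodal}, we can make $\xi$ nef.
By \eqref{eq:twist}, we can make $\chi\neq0$.

Assume that $\Gamma v$ contains no vector of rank $0$.
Take $(r,\xi,\frac{s}{2})\in\Gamma v$ with $r>0$ minimal.
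By \eqref{eq:refl}, all its transforms under \eqref{eq:twist} satisfy
\begin{equation}\label{eq:minimal}
|s|\geq r.
\end{equation}
The lattice $\Num(X)$ is unimodular and is generated by isotropic vectors.
So if $\xi\notin r\Num(X)$, there is a primitive isotropic $e$ with
$r\nmid(\xi,e)$.
After applying \eqref{eq:twist}, we have $0<|(\xi,e)|\leq r/2$.
Taking $D=te$ changes $s$ by $2t(\xi,e)$, so we can achieve $|s|\leq r/2$.
This contradicts \eqref{eq:minimal}.

Hence $\xi\in r\Num(X)$, and we may assume $\xi=0$.
Since $(D^2)$ takes every even value, there is a $D$ with
$|s+r(D^2)|\leq r$.
By \eqref{eq:minimal}, equality holds.
So $r(1,D,\pm\frac12)\in\Gamma v$, and $r=1$ by $(*)$.
Thus $\Gamma v$ contains $(1,0,\frac12-n)$, where
$2n-1=\langle v^2\rangle>0$.
\end{proof}

\subsection{Sheaves on singular curves}

It remains to exclude components in rank $0$ which lie over the singular
members of the linear system.
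For primitive Mukai vectors, this follows from the irreducibility theorem
\cite[Thm.~1.2]{Y2} and Theorem \ref{thm:NY}.
In general, we combine the dimension count of \cite{Y2} with the following
estimate of Yuan \cite{Yu}: if $C$ is an integral curve on a smooth projective
surface with $(C,K)\leq0$, then the stack of pure sheaves $E$ with
$\Div(E)=nC$ has dimension at most $p_a(nC)-1$.
Here $\Div(E)$ is the Fitting support.
On $X$, this bound is $n^2(C^2)/2$.

\begin{lem}\label{lem:dense}
Let $w=(0,\xi,\chi)$ satisfy $(*)$, with $\xi$ nef and $\chi\neq0$.
Let $L$ be a line bundle of class $\xi$.
Then $P^d(L)$ is a dense open subset of $M_H(w,L)$, where
$d=\chi+(L^2)/2$.
\end{lem}

\begin{proof}
By $(*)$ and Proposition \ref{prop:CD} (1), the set $B\subset|L|$ of smooth
members is non-empty.
Its inverse image under $E\mapsto\Div(E)$ is $P^d(L)$.
By deformation theory, every irreducible component of the moduli stack has
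dimension at least $-\chi(E,E)=(L^2)$ (cf.\ \cite[Lem.~1.3]{Y2}).

Fix $C=\sum_in_iC_i\in|L|$, where the $C_i$ are distinct integral curves.
Let $E$ be a pure sheaf with $\Div(E)=C$.
The maximal subsheaves supported on $C_1\cup\dots\cup C_i$ form a filtration
of $E$ whose factors $E_i$ are pure with $\Div(E_i)=n_iC_i$.
For $i\neq j$, we have $\Hom(E_i,E_j(K_X))=0$ and
$\chi(E_j,E_i)=-n_in_j(C_i,C_j)$.
By the dimension formula for stacks of filtrations
(\cite[Lem.~5.2]{KY}, \cite[Lem.~1.4]{Y2}) and Yuan's estimate, the stack of
such sheaves $E$ has dimension at most
$$
\sum_i\frac{n_i^2(C_i^2)}{2}+\sum_{i<j}n_in_j(C_i,C_j)=\frac{(L^2)}{2}.
$$
Since $\dim(|L|\setminus B)\leq(L^2)/2-1$, the sheaves with
$\Div(E)\notin B$ form a substack of dimension at most $(L^2)-1$.
It contains no irreducible component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:NY} and Lemmas \ref{lem:orbit} and \ref{lem:dense},
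$M_H(v,L)$ is birational to $\Hilb^n_X$ or to a relative Picard variety
$P^d(L')$.
By Propositions \ref{prop:Pic} and \ref{prop:Hilb}, it satisfies (H).
Both claims now follow from Lemma \ref{lem:H}.
\end{proof}

\begin{rem}\label{rem:open}
Two kinds of Mukai vectors of positive square are not covered by Theorem
\ref{thm:main}.
If $v=mv_0$ with $m\geq2$ and $v_0$ of odd rank, then $\Gamma v$ contains no
vector of rank $0$ or $1$, and we do not prove even the density of rational
points.
If $\langle v^2\rangle=2$ and $X$ contains a $(-2)$-curve, then $M_H(v,L)$
can be reducible \cite[\S13]{NY}.
In that case, Theorem \ref{thm:two} (1) still applies to every pencil of genus
$2$ with smooth general member.
\end{rem}

\end{document}
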